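\documentclass[10pt]{amsart}

\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{cdconj}{The Casacuberta--Dicks conjecture}
\newtheorem*{introA}{Theorem \ref{main}}
\newtheorem*{introB}{Corollary \ref{mainCorollary}}
\newtheorem*{introC}{Corollary \ref{whitehead}}

\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\def\co{\colon}
\def\wt{\widetilde}
\def\Z{\mathbb{Z}}
\def\R{\mathbb{R}}
\def\U{\mathrm{U}}
\def\uu{\mathfrak{u}}
\def\A{\mathcal{A}}
\def\G{\mathcal{G}}
\def\E{\mathcal{E}}
\def\M{\mathcal{M}}
\def\Hom{\mathrm{Hom}}
\def\PSL{\mathrm{PSL}}
\def\Sz{\mathrm{Sz}}

\begin{document}

\title[Infinite $2$-complexes and the Casacuberta--Dicks conjecture]{Infinite acyclic $2$-complexes and the Casacuberta--Dicks conjecture}
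\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Casacuberta and Dicks conjectured that a finite group acting on a contractible $2$-complex has a fixed point. This is known for finite complexes. We prove it for infinite complexes, provided that every component of the set of points with a given normal stabilizer has finitely generated fundamental group. The proof uses that a compact real algebraic variety is a cycle modulo $2$, and it also gives a short uniform treatment of the finite case. We then show that the conjecture, with no extra hypothesis, follows from Whitehead's asphericity conjecture.
\end{abstract}

\maketitle

\section{Introduction}

A finite group acting on a tree fixes a point. On the other hand, $A_5$ acts without fixed points on a spine of the punctured Poincar\'e sphere, and E.~Floyd and R.~Richardson used this acyclic $2$-complex to construct a fixed point free action on a disk of higher dimension \cite{FR}. The spine is not simply connected, and C.~Casacuberta and W.~Dicks predicted that this is unavoidable \cite{CD}.

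\begin{cdconj}
Every action of a finite group on a contractible $2$-dimensional complex has a fixed point.
\end{cdconj}

After work of Y.~Segev \cite{Segev} and of M.~Aschbacher and Segev \cite{AS}, the groups with a fixed point free action on an acyclic $2$-complex were determined by B.~Oliver and Segev \cite{OS}. From this, K.~Piterman, I.~Sadofschi Costa and A.~Viruel deduced that a finite acyclic $2$-dimensional $G$-complex has a point with normal stabilizer \cite{PSV}. As a consequence they obtained Quillen's conjecture for groups of $p$-rank $3$, by a theorem which they view as a special case of the conjecture above. A proof of Quillen's conjecture for all finite groups has since appeared in the preprint \cite{OAI}.

The Casacuberta--Dicks conjecture was proved for \emph{finite} complexes by Sadofschi Costa and Piterman \cite{SC,PSC}. For infinite complexes, and for the groups not ruled out by \cite{OS}, the results known to us require a condition of nonpositive curvature type, such as diagrammatic reducibility \cite{Corson}.

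In this paper we treat infinite complexes with no curvature assumption. If $X$ is a $G$-complex and $N\triangleleft G$, let $X_N$ be the set of points whose stabilizer is exactly $N$. For a group $\pi$, let $\gamma_\omega\pi$ be the intersection of its lower central series. Our main result, which depends through \cite{OS} on the classification of the finite simple groups, is the following.

\begin{introA}
Let $G$ be a finite group acting without fixed points on an acyclic $2$-complex $X$. Suppose that $\pi_1(W)/\gamma_\omega\pi_1(W)$ is finitely generated for every $N\triangleleft G$ and every component $W$ of $X_N$. Then $\pi_1(X)$ has a nontrivial finite-dimensional unitary representation.
\end{introA}

\begin{introB}
Let $G$ be a finite group acting on a contractible $2$-complex $X$. If every component of $X_N$, for every $N\triangleleft G$, has finitely generated fundamental group, then $G$ fixes a point of $X$.
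\end{introB}

The hypothesis holds for finite complexes, so we recover the main theorem of \cite{SC,PSC}. We take from those papers the idea of deforming a representation of $G$ along a graph of groups and showing that the undeformed representation cannot be the only solution of a system of equations. There the system has as many equations as unknowns and one computes a degree. For an infinite complex there is no such degree, and we do two things differently. First, we replace all the equations coming from $X_N$ by a single irreducible component of a representation variety. Like any compact real algebraic set, it is a cycle modulo $2$ \cite{BH}. Secondly, we show that the remaining equations have an even number of solutions on \emph{any} such cycle, because after a homotopy they acquire a free circle symmetry.

We do not prove the conjecture in full, and Remark \ref{limit} explains where our argument stops. We do show that the general case is a consequence of an older problem. Whitehead's asphericity conjecture states that every connected subcomplex of an aspherical $2$-complex is aspherical \cite{Whitehead}; see \cite{BM,Ivanov} for recent work on it.

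\begin{introC}
Whitehead's asphericity conjecture implies the Casacuberta--Dicks conjecture.
\end{introC}

In Section \ref{examples} we apply Corollary \ref{mainCorollary} to finite subgroups of hyperbolic, $\mathrm{CAT}(0)$ and automatic groups.

\section{Acyclic $2$-complexes without fixed points}

We collect here the facts needed later. By a \emph{complex} we mean a simplicial complex, not necessarily finite. Actions are simplicial, and the stabilizer of a simplex fixes it pointwise. Every $2$-dimensional $G$-CW complex is $G$-homotopy equivalent to a $2$-complex of this kind. Acyclicity refers to integral homology.

\begin{theorem}[{\cite{Segev}, \cite[Theorem 4.1]{OS}}]\label{segev}
Let $H$ be a finite group acting on an acyclic $2$-complex $X$. Then $X^H$ is acyclic or empty, and it is acyclic if $H$ is solvable.
\end{theorem}

\begin{theorem}[{\cite[Theorems A and B, Lemma 1.2, Proposition 6.4]{OS}}]\label{os}
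Let $G$ be a finite group acting without fixed points on an acyclic $2$-complex $X$. There is a subgroup $N\triangleleft G$ such that $X^N$ is acyclic and $G/N$ is one of the simple groups
\[
\PSL_2(2^k)\ (k\geq 2),\qquad \PSL_2(q)\ (5<q\equiv\pm3 \bmod 8),\qquad \Sz(2^k)\ (k\geq 3\text{ odd}).
\]
Moreover, a subgroup of $G/N$ fixes a point of $X^N$ if and only if it is solvable.
\end{theorem}

We refer to these simple groups as the \emph{Oliver--Segev groups}. Note that $\PSL_2(5)$ appears as $\PSL_2(4)$. We write $B$ for a Borel subgroup and $D_n$ for the dihedral group of order $n$.

\begin{proposition}[{\cite[Examples 3.4, 3.5 and 3.7]{OS}, \cite[Section 3]{SC}}]\label{graph}
Let $G$ be an Oliver--Segev group. There is a finite connected $G$-graph $Z$ with the following properties.
\begin{enumerate}
\item All stabilizers are nontrivial and solvable, and $Z^H$ is a tree for every nontrivial solvable $H\leq G$. One can attach a free orbit of $2$-cells to $Z$ to obtain an acyclic complex.
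\item Vertex stabilizers are nonabelian and edge stabilizers are abelian. No edge joins two vertices of the same orbit. There is a vertex $z_0$ with stabilizer $B$.
\item If $G=\PSL_2(q)$ with $q\equiv 5\bmod 8$, there are four orbits of vertices, with stabilizers $B$, $D_{q-1}$, $A_4$ and $D_{q+1}$. There is a path $z_0,z_1,z_2$ whose vertices have stabilizers $B$, $D_{q-1}$, $A_4$ and whose edges have stabilizers $C_{(q-1)/2}$ and $C_2^2$.
\end{enumerate}
\end{proposition}

\begin{lemma}\label{rep}
An Oliver--Segev group $G$ has a faithful irreducible representation $\rho\co G\to\U(m)$ with the following property. If $G=\PSL_2(q)$ with $q\equiv 5\bmod 8$, then $\rho|_B$ is the sum of an irreducible representation of degree $m-1>1$ and a linear character which takes the value $-1$ on involutions. In the other cases $\rho|_B$ is irreducible.
\begin{proof}
For the other cases see \cite{SC}. One takes $m=q-1$ for $\PSL_2(q)$ with $q$ even, $m=(q-1)/2$ for $q\equiv3\bmod 8$, and $m=(q-1)\sqrt{q/2}$ for $\Sz(q)$.

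Let $q\equiv 5\bmod 8$ and let $\lambda$ be the linear character of order $2$ of $B=\mathbb{F}_q\rtimes C_{(q-1)/2}$. Since $(q-1)/2$ is twice an odd number, $\lambda$ takes the value $-1$ on involutions. The representation induced from $\lambda$ is the sum of two irreducible representations of degree $(q+1)/2$. Let $\rho$ be one of them. By Frobenius reciprocity $\rho|_B$ contains $\lambda$. As $\rho$ is faithful, $\rho|_B$ also has a nonlinear constituent, and every nonlinear irreducible representation of $B$ has degree $(q-1)/2$.
\end{proof}
\end{lemma}

The \emph{singular set} of an action is the subcomplex of points with nontrivial stabilizer.

\begin{lemma}\label{singular}
Let $G$ be an Oliver--Segev group acting on an acyclic $2$-complex with solvable stabilizers, and let $S$ be the singular set. There is an equivariant map $r\co S\to Z$ which is an isomorphism on homology and is surjective on fundamental groups.
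\begin{proof}
An equivariant map $r$ exists because $Z^H$ is contractible for every stabilizer $H$ of $S$. If $H\neq 1$, then by Theorem \ref{segev} the sets $S^H$ and $Z^H$ are both acyclic or both empty. The complexes $S$ and $Z$ are the unions of these sets, and an intersection of fixed sets is a fixed set. By the Mayer--Vietoris sequence, $r$ is an isomorphism on homology.

Since $Z$ is a graph and $S^H$ is nonempty and connected for every stabilizer $H$ of $Z$, there is also an equivariant map $j\co Z\to S$. The sets $Z^H$ are contractible, so $rj$ is homotopic to the identity. Hence $r$ is surjective on fundamental groups.
\end{proof}
\end{lemma}

The last ingredient is the theorem of Gerstenhaber and Rothaus. It states that a system of $n$ equations in $n$ unknowns with coefficients in $\U(m)$ has a solution in $\U(m)$ if its matrix of exponent sums is nonsingular \cite{GR}.

\begin{lemma}\label{extend}
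Let $K\subseteq X$ be acyclic $2$-complexes. Every homomorphism $\pi_1(K)\to\U(m)$ extends to $\pi_1(X)$.
\begin{proof}
The group $\pi_1(X)$ is obtained from $\pi_1(K)$ by adding generators and relators. Since $H_2(X,K)=0$, the vectors of exponent sums of the new generators in the new relators are linearly independent. By \cite{GR}, any finite set of these relations can be satisfied in $\U(m)$. A product of copies of $\U(m)$ is compact, so all of them can be satisfied at once.
\end{proof}
\end{lemma}

\section{The finitely generated case}\label{fg}

Until the end of Proposition \ref{parity}, $G$ is an Oliver--Segev group and $Z$, $z_0$ and $\rho$ are as in the previous section. We write $C(H)$ for the centralizer of $\rho(H)$ in $\U(m)$. The Lie algebra $\uu$ of $\U(m)$ is a $G$-module by conjugation through $\rho$.

Let $\Gamma=\pi_1(EG\times_G Z)$. Its elements are the pairs $(g,\omega)$, where $g\in G$ and $\omega$ is a homotopy class of paths from $z_0$ to $gz_0$. The product is $(g,\omega)(g',\omega')=(gg',\omega\cdot g\omega')$. The projection $\phi\co\Gamma\to G$ is surjective with kernel $\pi_1(Z)$.

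A \emph{connection} is a function $c$ from the oriented edges of $Z$ to $\U(m)$ such that $c(\bar e)=c(e)^{-1}$ and $c(ge)=\rho(g)c(e)\rho(g)^{-1}$. If $\E$ is a set of oriented representatives for the orbits of edges, the connections form the closed manifold
\[
\A=\prod_{e\in\E}C(G_e).
\]
Let $c(\omega)$ be the product of the values of $c$ along a path $\omega$. The formula
\[
\rho_c(g,\omega)=c(\omega)\rho(g)
\]
defines a representation of $\Gamma$. The constant connection $1$ gives $\rho_1=\rho\phi$.

Let $\G$ be the compact group of functions $h$ from the vertices of $Z$ to $\U(m)$ such that $h(gv)=\rho(g)h(v)\rho(g)^{-1}$. In particular $h(v)\in C(G_v)$. This group acts on $\A$ by
\[
(h\cdot c)(e)=h(v)c(e)h(v')^{-1},
\]
where $e$ goes from $v$ to $v'$. We have $\rho_{h\cdot c}=h(z_0)\rho_c h(z_0)^{-1}$. Accordingly, we let $\G$ act on $\U(m)$ by conjugation by $h(z_0)$. The constant scalar functions act trivially, and we write $\overline{\G}$ for the quotient of $\G$ by them.

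\begin{lemma}\label{trivial}
If $\rho_c$ is trivial on $\pi_1(Z)$, then $c$ lies in the $\G$-orbit of $1$.
\begin{proof}
Write $\rho_c=\rho'\phi$. Let $k(v)$ be the product of the values of $c$ along any path from $z_0$ to $v$. Then $k$ is well defined and $k(gv)=\rho'(g)k(v)\rho(g)^{-1}$. Every element of $G$ fixes a vertex of $Z$, so $\rho'$ and $\rho$ have the same character. Thus $\rho'=b\rho b^{-1}$ for some $b\in\U(m)$. The function $h=b^{-1}k$ belongs to $\G$ and $h\cdot c=1$.
\end{proof}
\end{lemma}

We fix a vertex $u$ of $Z$ outside the orbit of $z_0$. If $G=\PSL_2(q)$ with $q\equiv5\bmod 8$, we take $u$ with stabilizer $D_{q+1}$.

\begin{lemma}\label{scalar}
Let $c\in\A$ and $h\in\G$. If $(h\cdot c)(e)=c(e)$ for every edge $e$ which does not meet the orbit of $u$, then $h(z_0)$ is a scalar.
\begin{proof}
The matrix $h(z_0)$ commutes with $\rho(B)$, so we are done if $\rho|_B$ is irreducible. Otherwise let $e_1,e_2$ be the edges of the path $z_0,z_1,z_2$ of Proposition \ref{graph}, which does not meet the orbit of $u$. The involution $\iota$ of $G_{e_1}$ is central in $G_{z_1}=D_{q-1}$. It therefore lies in the Sylow $2$-subgroup $G_{e_2}$ of $G_{z_1}$.

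Suppose that $h(z_0)$ is not a scalar. By Lemma \ref{rep} it has a one-dimensional eigenspace $\ell$ on which $\iota$ acts as $-1$. Put $b=c(e_1)c(e_2)$. Then $h(z_2)=b^{-1}h(z_0)b$, so the line $b^{-1}\ell$ is an eigenspace of $h(z_2)$ and is invariant under $G_{z_2}=A_4$. Since $b$ commutes with $\rho(\iota)$, the involution $\iota$ acts on this line as $-1$. But the linear characters of $A_4$ are trivial on involutions.
\end{proof}
\end{lemma}

The next lemma provides the symmetry announced in the introduction.

\begin{lemma}\label{circle}
There is a smooth action of the circle $S^1$ on $\A$, commuting with that of $\G$, with the following properties.
\begin{enumerate}
\item The group $\overline{\G}\times S^1$ acts freely on $\A$.
\item For every $\gamma\in\Gamma$, the map $\A\to\U(m)$ given by $c\mapsto\rho_c(\gamma)$ is $\G$-equivariantly homotopic to an $S^1$-invariant map.
\end{enumerate}
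\begin{proof}
Choose $\E$ so that each of its edges which meets the orbit of $u$ starts at $u$, and let $\E_u$ be the set of these edges.

Let $D$ be the centralizer of $C(G_u)$ in $\U(m)$. It contains $\rho(G_u)$. It is a product of unitary groups $\U(d_\tau)$, one for each isomorphism class $\tau$ of irreducible constituents of $\rho|_{G_u}$, with $d_\tau=\dim\tau$. Thus $D$ is connected and $D\cap C(G_u)$ is its center. Since $G_u$ is nonabelian and $\rho$ is faithful, some $d_\tau$ is at least $2$. Let $T$ be the diagonal torus of $D$. We identify $S^1$ with the subgroup of $T$ formed by the matrices $\mathrm{diag}(z,1,\ldots,1)$ in that factor. Then $S^1\cap C(G_u)=1$.

For $e\in\E_u$, the group $\rho(G_e)$ is an abelian subgroup of $D$. Choose $d_e\in D$ such that $d_e\rho(G_e)d_e^{-1}\subseteq T$. For $t\in S^1$ and $e\in\E$ define
\[
(t\cdot c)(e)=
\begin{cases}
d_e^{-1}td_e\,c(e)&\text{if } e\in\E_u,\\
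c(e)&\text{otherwise.}
\end{cases}
\]
The element $d_e^{-1}td_e$ lies in $C(G_e)$, so this is an action on $\A$. It also lies in $D$, so the action commutes with that of $\G$.

We prove (1). Suppose that $(h,t)\in\G\times S^1$ fixes $c$. By Lemma \ref{scalar}, $h(z_0)$ is a scalar $\mu$. Consider the subgraph spanned by the vertices outside the orbit of $u$. Then $h=\mu$ on its component containing $z_0$, and on the translates of this component. Since $Z$ is connected, some $e\in\E_u$ ends in one of these translates. For this edge we get
\[
d_e^{-1}td_e=\mu\,h(u)^{-1}\in C(G_u).
\]
Hence $d_e^{-1}td_e$ is central in $D$, so $t\in C(G_u)$ and $t=1$. Now $h$ fixes $c$, and therefore $h=\mu$ at every vertex.

We prove (2). Let $\gamma=(g,\omega)$. Write $\omega$ as a sequence of edges $g_1e_1,\ldots,g_ne_n$ with $e_i\in\E$, each traversed in one of the two directions. Then
\[
\rho_c(\gamma)=\rho(g_1)\,c(e_1)^{\pm1}\rho(g_1^{-1}g_2)\,c(e_2)^{\pm1}\cdots c(e_n)^{\pm1}\rho(g_n^{-1}g).
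\]
The endpoints of $\omega$ are not in the orbit of $u$, and no edge has both ends in this orbit. So the factors $c(e)^{\pm1}$ with $e\in\E_u$ occur in disjoint blocks
\[
c(e)^{-1}\rho(a)\,c(e'),\qquad e,e'\in\E_u,\quad a\in G_u,
\]
one for each passage of $\omega$ through the orbit of $u$. In each block, move the constant $\rho(a)$ to $d_e^{-1}d_{e'}$ along a path in $D$. This homotopy is $\G$-equivariant because $D$ commutes with $h(u)$ for every $h\in\G$. At the end the block equals $(d_ec(e))^{-1}(d_{e'}c(e'))$, which is $S^1$-invariant.
\end{proof}
\end{lemma}

If $\Pi$ is a finitely generated group, then $\Hom(\Pi,\U(m))$ is the set of real points of an affine scheme of finite type over $\R$, which we denote in the same way. Its tangent space at a representation is the space $Z^1(\Pi;\uu)$ of cocycles for that representation. In the following result $\Pi$ need not be finitely presented.

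\begin{proposition}\label{parity}
Let $\Pi$ be a finitely generated group and let $\psi\co\Pi\to G$ be a homomorphism. Let $w_1,\ldots,w_l$ be elements of the kernel of $\phi*\psi\co\Gamma*\Pi\to G$. Suppose that
\begin{enumerate}
\item[(a)] the scheme $\Hom(\Pi,\U(m))$ is smooth at $\rho\psi$, and
\item[(b)] the map $H^1(\Gamma*\Pi;\uu)\to\uu^l$, $[f]\mapsto(f(w_1),\ldots,f(w_l))$, is bijective.
\end{enumerate}
Then there is a representation $\Gamma*\Pi\to\U(m)$ which kills $w_1,\ldots,w_l$ and does not factor through $\phi*\psi$.
\begin{proof}
By (a), the point $\rho\psi$ lies on a unique irreducible component $\mathcal{V}$ of $\Hom(\Pi,\U(m))$, and $\mathcal{V}$ is smooth there. The connected algebraic group $\U(m)$ acts on $\mathcal{V}$ by conjugation. By functorial resolution of singularities \cite[Theorem 3.36 and Proposition 3.9.1]{Kollar}, there is a smooth variety $\wt{\mathcal{V}}$ with a $\U(m)$-action and an equivariant proper birational morphism $\wt{\mathcal{V}}\to\mathcal{V}$ which is an isomorphism over the smooth locus.

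Let $V$ be the set of real points of $\wt{\mathcal{V}}$. Since $\Hom(\Pi,\U(m))$ is compact, $V$ is a closed manifold. Each $v\in V$ determines a representation $\tau_v$ of $\Pi$. There is exactly one point $v_0$ with $\tau_{v_0}=\rho\psi$, and $T_{v_0}V=Z^1(\Pi;\uu)$.

Let $h\in\G$ act on $V$ through $h(z_0)$. The scalars act trivially, and by Lemma \ref{circle} the quotient
\[
\M=(\A\times V)/\overline{\G}
\]
is a closed manifold. A pair $(c,v)$ defines a representation $\rho_c*\tau_v$ of $\Gamma*\Pi$. Evaluating it at $w_1,\ldots,w_l$ gives a $\G$-equivariant map $\A\times V\to\U(m)^l$. We regard this map as a section $s$ of the bundle
\[
(\A\times V\times\U(m)^l)/\overline{\G}\longrightarrow\M.
\]
Let $s_0$ be the section given by the identity element of $\U(m)^l$. The two sections agree at the class $o$ of $(1,v_0)$.

We first show that they are transverse at $o$. The tangent space of $\A$ at $1$ is the space $C^1(Z;\uu)^G$ of equivariant cochains, and the Lie algebra of $\G$ is $C^0(Z;\uu)^G$. So the tangent space of $\A/\overline{\G}$ is $H^1(Z;\uu)^G=H^1(\Gamma;\uu)$. Differentiating $\rho_c*\tau_v$ gives a commutative diagram
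\[
\begin{array}{ccccccccc}
0&\to&Z^1(\Pi;\uu)&\to&T_o\M&\to&H^1(\Gamma;\uu)&\to&0\\
&&\|&&\downarrow&&\|\\
0&\to&Z^1(\Pi;\uu)&\to&H^1(\Gamma*\Pi;\uu)&\to&H^1(\Gamma;\uu)&\to&0.
\end{array}
\]
The upper row is exact because $\M\to\A/\overline{\G}$ is a bundle with fiber $V$. The lower row is exact because a vector fixed by $\Gamma$ is fixed by $G$, and hence by $\Pi$. Thus $T_o\M\cong H^1(\Gamma*\Pi;\uu)$, and the vertical derivative of $s$ at $o$ is the map in (b). It follows that $\dim\M=lm^2$ and that $s$ is transverse to $s_0$ at $o$.

Next we show that the intersection number of $s$ and $s_0$ modulo $2$ is zero. Write each $w_j$ as a product of elements of $\Gamma$ and $\Pi$, and apply Lemma \ref{circle}(2) to the factors in $\Gamma$. We obtain a homotopy from $s$ to an $S^1$-invariant section, where $S^1$ acts on the factor $\A$ only. By Lemma \ref{circle}(1) this action on $\M$ is free. Hence the new section is the pullback of a section of the corresponding bundle over $\M/S^1$. This manifold has dimension $lm^2-1$ and the fiber has dimension $lm^2$, so a small perturbation of that section is disjoint from the identity section. Pulling back, we see that $s$ is homotopic to a section disjoint from $s_0$.

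Therefore $s$ and $s_0$ agree at some point $[c,v]\neq o$, and $\rho_c*\tau_v$ kills $w_1,\ldots,w_l$. Suppose that it factors through $\phi*\psi$. By Lemma \ref{trivial} we may assume $c=1$. Since $\phi$ is surjective, the induced representation of $G$ is then $\rho$. So $\tau_v=\rho\psi$ and $v=v_0$, a contradiction.
\end{proof}
\end{proposition}

We can now prove the main result.

\begin{theorem}\label{main}
Let $G$ be a finite group acting without fixed points on an acyclic $2$-complex $X$. Suppose that $\pi_1(W)/\gamma_\omega\pi_1(W)$ is finitely generated for every $N\triangleleft G$ and every component $W$ of $X_N$. Then $\pi_1(X)$ has a nontrivial finite-dimensional unitary representation.
\begin{proof}
Let $N$ be given by Theorem \ref{os}. By Lemma \ref{extend} we may replace $X$ by $X^N$ and $G$ by $G/N$. Thus $G$ is an Oliver--Segev group, the stabilizers are solvable, and the hypothesis holds for the components of $X-S$, where $S$ is the singular set. By Lemma \ref{singular}, $S$ is connected and $H_1(S)$ is finitely generated.

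\smallskip
\emph{Step 1: reduction to finitely many components.}
After a barycentric subdivision, $S$ is a full subcomplex. The subcomplex $X^\circ$ spanned by the remaining vertices is a deformation retract of $X-S$. The complex $X$ is the double mapping cylinder of equivariant maps
\[
S\longleftarrow L\longrightarrow X^\circ,
\]
where $L$ is the graph halfway between $S$ and $X^\circ$. The group $G$ acts freely on $L$ and on $X^\circ$. Since $X$ is acyclic, the Mayer--Vietoris sequence gives
\[
H_0(L)\cong H_0(X^\circ),\qquad H_1(L)\cong H_1(S)\oplus H_1(X^\circ),\qquad H_2(X^\circ)=0.
\]
So over each component $W$ of $X^\circ$ lies exactly one component $L_W$ of $L$, and $H_1(L_W)\to H_1(W)$ is surjective. If $K_W$ is the kernel of this map, then $\bigoplus_W K_W\to H_1(S)$ is an isomorphism. Hence only finitely many components $W$ have $K_W\neq0$.

Discard the other components, together with their mapping cylinders. What remains is a $G$-invariant subcomplex, and it is acyclic by the same Mayer--Vietoris sequence. By Lemma \ref{extend} we may assume that it is all of $X$. Now $X^\circ$ has finitely many components. The hypothesis implies that each $H_1(W)$ is finitely generated. So is $H_1(L_W)$, and therefore $\pi_1(L_W)$ is a free group of finite rank.

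\smallskip
\emph{Step 2: a presentation.}
Compose $L\to S$ with the map $r\co S\to Z$ of Lemma \ref{singular}, and let $X'$ be the double mapping cylinder of $Z\leftarrow L\to X^\circ$. The induced map $X\to X'$ is an isomorphism on homology and is surjective on fundamental groups. It is thus enough to find a nontrivial representation of $\pi_1(X')$.

Let $E=EG\times_G X'$ and let $Y_1,\ldots,Y_n$ be the components of $X^\circ/G$. Up to homotopy, $E$ is the double mapping cylinder of
\[
EG\times_G Z\longleftarrow L/G\longrightarrow Y_1\sqcup\cdots\sqcup Y_n,
\]
and over each $Y_i$ lies one component of $L/G$, which is a finite wedge of circles. Hence $E$ is obtained from
\[
E_0=(EG\times_G Z)\vee Y_1\vee\cdots\vee Y_n
\]
by attaching finitely many $2$-cells. Put $\Pi_0=\pi_1(Y_1)*\cdots*\pi_1(Y_n)$, and let $w_1,\ldots,w_l\in\Gamma*\Pi_0$ be the attaching words. The natural map $\pi_1(E)\to G$ has kernel $\pi_1(X')$. It restricts to $\phi$ on $\Gamma$ and to some homomorphism $\psi_0$ on $\Pi_0$.

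Since $X'$ is acyclic, $H^i(E;\uu)=H^i(X';\uu)^G=0$ for $i>0$. The exact sequence of the pair $(E,E_0)$ then shows that evaluation at the $w_j$ is an isomorphism
\begin{equation}\label{evaluation}
H^1(\Gamma*\Pi_0;\uu)=H^1(E_0;\uu)\longrightarrow H^2(E,E_0;\uu)=\uu^l.
\end{equation}

\smallskip
\emph{Step 3: a finitely generated quotient with the same deformations.}
Let $W_i$ be a component of $X^\circ$ over $Y_i$. The kernel of $\psi_0$ on $\pi_1(Y_i)$ is the subgroup $\pi_1(W_i)$, which has finite index. Define
\[
\Pi_i=\pi_1(Y_i)/\gamma_\omega\pi_1(W_i),\qquad \Pi=\Pi_1*\cdots*\Pi_n.
\]
By hypothesis $\Pi$ is finitely generated, and $\psi_0$ induces a homomorphism $\psi\co\Pi\to G$.

Let $A$ be a local Artinian $\R$-algebra with residue field $\R$. The kernel of $\U(m)(A)\to\U(m)$ is nilpotent. A homomorphism $\pi_1(Y_i)\to\U(m)(A)$ which lifts $\rho\psi_0$ sends $\pi_1(W_i)$ into this kernel, so it factors through $\Pi_i$. Therefore $\Pi_0$ and $\Pi$ have the same deformations over every such $A$. Taking $A=\R[\epsilon]/(\epsilon^2)$ gives $Z^1(\Pi;\uu)=Z^1(\Pi_0;\uu)$. Together with \eqref{evaluation}, this proves condition (b) of Proposition \ref{parity} for the images of the $w_j$ in $\Gamma*\Pi$.

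The obstruction to lifting a deformation of $\rho\psi_0|_{\pi_1(Y_i)}$ along a small extension of Artinian algebras lies in a sum of copies of $H^2(\pi_1(Y_i);\uu)$. This group embeds in $H^2(Y_i;\uu)$, which by transfer embeds in $H^2(W_i;\R)\otimes\uu=0$. So all deformations lift. Thus the finite type scheme $\Hom(\Pi,\U(m))$ is formally smooth at $\rho\psi$, and hence smooth there. This is condition (a).

Proposition \ref{parity} now gives a representation of $\pi_1(E)$ in $\U(m)$ which does not factor through $G$. Its restriction to $\pi_1(X')$ is nontrivial.
\end{proof}
\end{theorem}

From Theorem \ref{main} we obtain at once:

\begin{corollary}\label{mainCorollary}
Let $G$ be a finite group acting on a contractible $2$-complex $X$. If every component of $X_N$, for every $N\triangleleft G$, has finitely generated fundamental group, then $G$ fixes a point of $X$.
\end{corollary}

If $X$ is finite, each $X_N$ is the complement of a subcomplex in a finite complex, so the hypothesis holds.

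\begin{corollary}[\cite{SC,PSC}]\label{finite}
A finite group acting on a finite contractible $2$-complex has a fixed point.
\end{corollary}

\begin{remark}\label{limit}
Apart from the finiteness of $H_1(W)$ needed in Step 1, the hypothesis of Theorem \ref{main} serves only to make $\Hom(\Pi,\U(m))$ a variety. Without it, one can still apply Proposition \ref{parity} to finite approximations of $X$. However, the second solutions found in this way may agree with the obvious one on larger and larger sets of generators, and so disappear in the limit. We do not know how to exclude this.
\end{remark}

\section{The general case}

We now show that a counterexample of any kind would have strong consequences. The proof is a tower argument in the style of Papakyriakopoulos and Howie \cite{Howie}. Equivariant towers are developed in \cite{HM}. An \emph{immersion} is a locally injective simplicial map.

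\begin{theorem}\label{tower}
Suppose that a finite group $G$ acts without fixed points on a contractible $2$-complex $X$. Then:
\begin{enumerate}
\item a finite simply connected $2$-complex with Euler characteristic at least $2$ immerses in $X$;
\item some contractible $2$-complex has a finite connected subcomplex which is not aspherical.
\end{enumerate}
\begin{proof}
Let $A$ be a nonempty finite connected $G$-invariant subcomplex of $X$. Choose finitely many edge loops which generate $\pi_1(A)$. Each of them bounds a simplicial map from a triangulated disk to $X$. Attach these disks and their translates to $A$, in free orbits. We get a finite simply connected $G$-CW complex $P$ and an equivariant map $f_0\co P\to X_0=X$ which is simplicial on $A$ and on each disk.

Suppose that $f_i\co P\to X_i$ has been defined, and let $K_i$ be its image. It is a finite connected $G$-invariant subcomplex. If $K_i$ is not simply connected, let $X_{i+1}$ be its universal cover and let $f_{i+1}\co P\to X_{i+1}$ be a lift of $f_i$. For each $g\in G$, the map $g\co K_i\to K_i$ has a unique lift to $X_{i+1}$ which commutes with $f_{i+1}$. By uniqueness these lifts define an action of $G$, and both $f_{i+1}$ and the covering map are equivariant.

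The map $K_{i+1}\to K_i$ is a surjective immersion. If it were injective on vertices, it would be an isomorphism, and its inverse would be a section of a nontrivial universal cover. So $K_{i+1}$ has more vertices than $K_i$. The number of vertices of $K_i$ is at most that of $P$. Hence the process stops with a simply connected complex $K_n$.

The complex $K_n$ immerses equivariantly in $X$, so it has no fixed point. By Corollary \ref{finite} it is not contractible. Thus $H_2(K_n)\neq0$, which proves (1) and shows that $K_n$ is not aspherical.

Let $i$ be the least index for which $K_i$ is not aspherical. Then $X_i$ is either $X$ or the universal cover of the aspherical complex $K_{i-1}$. In both cases it is contractible, and (2) follows.
\end{proof}
\end{theorem}

\begin{corollary}\label{whitehead}
Whitehead's asphericity conjecture implies the Casacuberta--Dicks conjecture.
\end{corollary}

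A $2$-complex has \emph{nonpositive immersions} if every finite connected complex which immerses in it is contractible or has nonpositive Euler characteristic \cite{Wise}. The first part of Theorem \ref{tower} gives the following unconditional statement.

\begin{corollary}
A finite group acting on a contractible $2$-complex with nonpositive immersions has a fixed point.
\end{corollary}

\section{Some examples}\label{examples}

A locally finite complex $X$ has the \emph{Tucker property} if, for every finite subcomplex $K$, each component of $X-K$ has finitely generated fundamental group. Mihalik and Tschantz proved that the universal cover of a finite complex has this property if its fundamental group is asynchronously automatic or semihyperbolic \cite{MT}. These classes are closed under passing to subgroups of finite index, and they contain the hyperbolic, automatic and $\mathrm{CAT}(0)$ groups.

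\begin{proposition}\label{tucker}
Let $G$ be a finite group acting on a locally finite contractible $2$-complex $X$ with the Tucker property. If the singular set is finite, then $G$ fixes a point.
\begin{proof}
For $N=1$, the set $X_N$ is the complement of a finite subcomplex of $X$. For $N\neq1$, it is the complement of a subcomplex in the finite complex $X^N$. In both cases its components have finitely generated fundamental groups, and Corollary \ref{mainCorollary} applies.
\end{proof}
\end{proposition}

\begin{example}
Let $\Lambda$ be a virtually torsion-free group which is asynchronously automatic or semihyperbolic. Suppose that $\Lambda$ acts properly and cocompactly on a contractible $2$-complex $X$. No metric condition is imposed on $X$ itself. Let $G\leq\Lambda$ be a finite subgroup whose nontrivial elements have finite centralizers in $\Lambda$.

The complex $X$ is the universal cover of its quotient by a torsion-free subgroup of finite index, so it has the Tucker property. For $g\in G$, the centralizer of $g$ acts cocompactly on $X^g$. Hence the singular set of $G$ is finite. By Proposition \ref{tucker}, $G$ fixes a point of $X$.
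\end{example}

Theorem \ref{main} is not a formal consequence of the finite case and Lemma \ref{extend}. The next example satisfies its hypothesis and has no finite acyclic invariant subcomplex.

\begin{example}
Start with a punctured torus, attach a punctured torus along each curve of a standard pair of generators, and continue indefinitely. The resulting \emph{grope} $W$ is acyclic. Let $G$ be an Oliver--Segev group. In the acyclic complex of Proposition \ref{graph}(1), replace each $2$-cell by a copy of $W$, and triangulate the result $X$ equivariantly. Then $X$ is acyclic and has no fixed point.

The components of $X-Z$ are homotopy equivalent to $W$. The group $\pi_1(W)$ is not finitely generated, but it is perfect, so its quotient by $\gamma_\omega\pi_1(W)$ is trivial. Thus $X$ satisfies the hypothesis of Theorem \ref{main}.

Let $K$ be an acyclic invariant subcomplex of $X$. By Lemma \ref{singular}, $K\cap Z$ contains a nonzero $1$-cycle. Every $1$-cycle of $K$ bounds a unique $2$-chain in $X$, and this chain must lie in $K$. Hence $K$ contains the first punctured torus of some copy of $W$, and inductively all the later ones. So $K$ is infinite.
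\end{example}

\end{document}
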